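\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Theta series over polyhedra]{Theta series over polyhedra: their growth and the modular forms they represent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We consider $q$-series
$$\sum_{x\in S}f(x)q^{Q(x)},$$
where $S\subset\Z^n$ is cut out by linear inequalities and congruences, $Q$ is a quadratic polynomial of any signature, and $f$ is a quasi-polynomial. They include definite, indefinite, partial and false theta series, as well as Lambert series. Polishchuk \cite{P} identified the span of a family of such series in two variables with the space of forms of weight $1$ constructed by Hecke \cite{H2}. Binary theta series miss the tetrahedral, octahedral and icosahedral forms of weight $1$ (see \cite{Se1}), so one may ask what is gained by allowing more variables. For special cones in higher dimensions the series are known to be modular or to have modular completions \cite{KM,Zw,ABMP,W,N,FK}. These results give no control over an arbitrary sum of such series, in which terms in many variables can cancel and leave something of small weight.

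In this paper we answer the question for all $n$ at once. The main step is to show that the size of the coefficients bounds the number of variables that are really needed. For example, every series with coefficients $O(m^{1/4-\eps})$ reduces to series in at most two variables. We then determine which Artin $L$-functions and which modular forms of integral weight have expansions of the above kind. The proof rests on an approximate transformation law that holds without any symmetry assumption. Its form is suggested by the approximate functional equation of Hardy and Littlewood \cite{HL} and by Zagier's quantum modular forms \cite{Za}. Exact laws for false and binary false-indefinite theta functions can be found in \cite{BN,BCN}, and Gauss sums over polytopes, which are close to our sums, were studied in \cite{MRZ}.

\section{Main result}

\subsection{Polyhedral theta series}
We write $e(t)=e^{2\pi it}$, $q^m=e(m\tau)$ and $\N=\{0,1,\dots\}$. A set $S\subset\Z^n$ is {\it polyhedral} if it is a finite union of sets defined by finitely many linear inequalities and congruences with integer coefficients. Such sets are closed under Boolean operations. Each of them is a finite disjoint union of {\it free sets} $v_0+\N v_1+\dots+\N v_l$, where $v_1,\dots,v_l$ are linearly independent \cite{GS,ES}.

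A {\it theta series in $n$ variables} is a sum $\sum_{x\in S}f(x)q^{Q(x)}$ in which
\begin{itemize}
\item $S\subset\Z^n$ is polyhedral;
\item $f:\Z^n\to\C$ is a polynomial on each coset of some lattice $N\Z^n$;
\item $Q\in\Q[x_1,\dots,x_n]$ has degree at most $2$, and $\{x\in S:Q(x)\le X\}$ is finite for every $X$.
\end{itemize}
The quadratic part of $Q$ may be degenerate, and it may vanish along rays of $S$. A {\it polyhedral series} is a finite sum of theta series, in any numbers of variables. Polyhedral series form a ring. It is preserved by the substitutions $q\mapsto q^t$ with $t\in\Q_{>0}$, and by restricting the exponents to an arithmetic progression.

Let $R=\bigcup_N\C(q^{1/N})$, and let $T_n$ be the $R$-span of the theta series in at most $n$ variables. Thus $T_0=R$. The {\it rank} of a polyhedral series is the least $n$ such that it belongs to $T_n$.

\subsection{Formulation of the main theorem}

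{\it
{\rm (a)} Let $F=\sum r(m)q^m$ be a polyhedral series of rank $n\ge1$. Then for every $\eps>0$ and all sufficiently large $X$,
$$\sum_{m\le X}|r(m)|^2\ge X^{n/2-\eps}.$$
In particular, if $r(m)=O(m^\theta)$ with $\theta\ge 0$, then $n\le 4\theta+2$.

{\rm (b)} Let $\rho$ be a non-zero continuous complex representation of $\Gal(\overline\Q/\Q)$ with Artin $L$-function $\sum a_\rho(m)m^{-s}$, and let $N\ge1$. The series $\sum_{(m,N)=1}a_\rho(m)q^m$ is polyhedral if and only if $\rho$ is a character, a sum of two characters, or is induced from a character of a quadratic field.

{\rm (c)} A holomorphic modular form of integral weight for a congruence subgroup is a polyhedral series if and only if either its weight is different from $1$, or it is a linear combination of Eisenstein series, theta series of cosets of positive definite binary lattices, and Hecke's indefinite theta series.
}

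\medskip

The ``if'' parts of (b) and (c) follow from known results, in particular from a theorem of Khuri-Makdisi \cite{K}. The new assertions are (a) and the two ``only if'' parts.

\subsection{Reduction to basic series}
A {\it basic series} in $n\ge1$ variables is a series
\begin{equation}\label{basic}
G=\sum_{x\in\Z_{>0}^n}f(x)P(x)q^{Q(x)},\qquad Q(x)=\tfrac12x^tAx,
\end{equation}
where $f$ is periodic, $P$ is a homogeneous polynomial of degree $\nu$, and $A$ is an invertible symmetric matrix with non-negative rational entries. We call $k=n/2+\nu$ its {\it weight}. Every row of $A$ has a positive entry, so $Q(x)\gg|x|$ when all the coordinates are bounded below by a positive constant.

\begin{lem}\label{cones}
Let $\mathcal C$ be a rational polyhedral cone containing no line, and let $B$ be a rational symmetric bilinear form with $B(x,x)\ge0$ on $\mathcal C$. Then $\mathcal C$ is a finite union of rational polyhedral cones $\mathcal C'$ such that $B\ge0$ on $\mathcal C'\times\mathcal C'$.
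\end{lem}

\begin{proof}
If $B(x,x)>0$ on $\mathcal C\setminus0$, any sufficiently fine subdivision will do. Otherwise let $v\in\mathcal C\setminus0$ be isotropic, and consider the face having $v$ in its relative interior. Then $v$ lies in the radical of $B$ on the span of this face. The radical is a rational subspace, so we can choose $v$ rational.

Since $B(v+tx,v+tx)\ge0$ for $t\ge0$ and $x\in\mathcal C$, we have $B(v,\cdot)\ge0$ on $\mathcal C$. Also, $\mathcal C$ is the union of the cones $\mathcal C_1+\R_{\ge0}v$ over its proper faces $\mathcal C_1$. It remains to apply induction on the dimension to these faces and to add the ray $\R_{\ge0}v$ to each cone obtained.
\end{proof}

\begin{prop}\label{reduce}
For $n\ge1$ the space $T_n$ is spanned over $R$ by $T_{n-1}$ and the basic series in $n$ variables. The coefficients of a polyhedral series grow at most polynomially.
\end{prop}

\begin{proof}
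Decomposing into free sets and using induction on $n$, we can assume that $S=\N^n$. The quadratic part of $Q$ is then non-negative on $\R_{\ge0}^n$. Split $\N^n$ into free sets such that $f$ is a polynomial on each of them and each lies in one of the cones of Lemma \ref{cones}. The generators $v_1,\dots,v_l$ of a free set lying in a closed cone belong to that cone. So we are reduced to a sum
\begin{equation}\label{standard}
\sum_{x\in\N^n}P(x)q^{Q(x)},\qquad Q(x)=\tfrac12x^tAx+u\cdot x+u_0,
\end{equation}
where $P$ is a polynomial and $A$ has non-negative entries. The finiteness condition forces $u_j>0$ whenever $A_{jj}=0$. Hence $Q(x)\gg|x|$ for large $x\in\N^n$, which gives polynomial growth.

Suppose that $Av=0$ for some non-zero $v\in\Z^n$. Then $Q(x+v)=Q(x)+u\cdot v$. Choose $P^*\in R[x]$ with $P(x)=P^*(x)-q^{u\cdot v}P^*(x+v)$. Then (\ref{standard}) is the difference of the sums of $P^*(x)q^{Q(x)}$ over $\N^n$ and over $v+\N^n$. These two sets agree outside finitely many rational hyperplanes, so the difference lies in $T_{n-1}$.

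If $A$ is invertible, put $\mu=A^{-1}u$ and $y=x+\mu$. Up to a power of $q$, (\ref{standard}) is the sum of $P(y-\mu)q^{y^tAy/2}$ over $\mu+\N^n$. Modulo $T_{n-1}$ we can sum over $(\mu+\Z^n)\cap\R_{>0}^n$ instead. After rescaling $y$, this is a sum of basic series.
\end{proof}

In particular, the elements of $T_n$ are periodic meromorphic functions on the upper half-plane. We denote by $T_n[z^{\pm1}]$ the space of finite sums $\sum_{j\in\Z} z^jF_j(z)$ with $F_j\in T_n$. Translating $z$ by multiples of a common period shows that such a sum vanishes only if all the $F_j$ do. Hence
\begin{equation}\label{periodic}
T_n\cap T_{n-1}[z^{\pm1}]=T_{n-1}.
\end{equation}

\subsection{An approximate transformation law}
Let $\Omega$ be the square $[0,1]+i[1,2]$. For $\ga=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\operatorname{SL}_2(\Z)$ with $d>0$ and a function $F$ of $\tau$, put
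$$F^\ga(z)=F\Big(\frac bd+\frac z{d^2}\Big).$$

\begin{prop}\label{law}
Let $G$ be a basic series of weight $k$ in $n$ variables whose quadratic form has integer coefficients, and let $0<\eps<1$. There exist $L\ge1$ and finite-dimensional complex spaces
$$W\subset T_{n-1}[z^{\pm1}],\qquad W'\subset T_n[z^{\pm1}]$$
of holomorphic functions on the upper half-plane with the following property. If $\ga\in\Gamma(L)$, $0<c\le d^{1-\eps}$ and $d$ is large, then on $\Omega$
\begin{align}
G^\ga&=g_\ga G+w_\ga+O(d^{k-\eps}+1),\label{law1}\\
G^\ga&=w'_\ga+O(1),\label{law2}
\end{align}
where $w_\ga\in W$, $w'_\ga\in W'$, and $g_\ga\in\C$ has absolute value $d^k$. The implied constants do not depend on $\ga$.
\end{prop}

We will not need to know anything about $w_\ga$ except that it stays in a fixed space.

\begin{proof}
Let $l$ be a period of $f$ in (\ref{basic}). Put
$$L=2l^2|\det A|,\qquad h=c/d\le d^{-\eps},\qquad E(x)=f(x)e(bQ(x)/d).$$
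The function $E$ is periodic modulo $ld$. Throughout the proof we write
$$s=x/d,\qquad t=As,\qquad \phi(s)=P(s)e(zQ(s)).$$
Fix a smooth function $\psi$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Then $G^\ga=d^\nu\sum_JS_J$, where $J$ runs over the subsets of $\{1,\dots,n\}$ and
$$S_J=\sum_{x\in\Z_{>0}^n}E(x)\phi(s)\prod_{j\in J}\psi(s_j)\prod_{j\notin J}(1-\psi(s_j)).$$
In Step 1 we show that the term with $|J|=n$ contributes $g_\ga G+O(hd^k)$. In Steps 2--4 we show that for every $J$ the function $d^\nu S_J$ is within $O(1)$ of a fixed finite-dimensional space of holomorphic functions in $T_{|J|}[z^{\pm1}]$. These two statements give (\ref{law1}) and (\ref{law2}).

\smallskip
{\it Step 1: the interior term.}
The function $\Phi=\phi\prod_{j=1}^n\psi(s_j)$ is a Schwartz function on $\R^n$, uniformly for $z\in\Omega$, and $\sum_{x\in\Z^n}f(x)\Phi(x)=G(z)$. Apply Poisson summation in each class modulo $ld$, writing the classes as $dx'+lx''$ with $x'$ modulo $l$ and $x''$ modulo $d$. Since $d\equiv1\pmod l$, we get
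$$\sum_{x\in\Z^n}E(x)\Phi(x/d)=\sum_{y\in\Z^n}\hat\Phi(y/l)\,\tilde f(y)\,\mathcal G(y),$$
where
$$\tilde f(y)=l^{-n}\sum_{x\bmod l}f(x)e\Big(\frac{x\cdot y}l\Big),\qquad
\mathcal G(y)=\sum_{x\bmod d}e\Big(\frac{bl^2Q(x)+x\cdot y}d\Big).$$
Shift $x$ in the last sum by $cl^{-2}A^{-1}y\in2\Z^n$. As $bc\equiv-1\pmod d$, this gives
$$\mathcal G(y)=\mathcal G(0)\,e\big(h\,y^tA^{-1}y/2l^2\big)=\mathcal G(0)\big(1+O(h|y|^2)\big).$$
Moreover $|\mathcal G(0)|=d^{n/2}$, because $bl^2A$ is invertible modulo $d$. A second application of Poisson summation gives $\sum_y\hat\Phi(y/l)\tilde f(y)=G(z)$. This proves the first statement, with $g_\ga=d^\nu\mathcal G(0)$.

\smallskip
{\it Step 2: folding.}
Now let $J$ be arbitrary. The function $\psi_1(u)=\psi(u)-\psi(u-l)$ has compact support in $[\frac13,\infty)$, and $\psi(u)=\sum_{\la\in l\N}\psi_1(u-\la)$. Insert this for each $j\in J$ and use the periodicity of $E$. The effect is to replace $\psi(s_j)$ by $\psi_1(s_j)$ for $j\in J$, and $\phi(s)$ by $\sum_{\la\in l\N^J}\phi(s+\la)$. Here $Q(s+\la)=Q(s)+Q(\la)+\la\cdot t_J$, where $t_J=(t_j)_{j\in J}$.

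Let $J_0$ be the set of $j\in J$ such that $A_{ij}=0$ for all $i\in J$. Expanding $P(s+\la)$ into monomials $s^\alpha\la^\mu$, we write $S_J$ as a fixed linear combination of sums
\begin{equation}\label{folded}
\sum_{x\in\Z_{>0}^n}E(x)\,U(s)\,H(Q(s),t_J;z),
\end{equation}
where
\begin{align*}
U(s)&=s^\alpha\prod_{j\in J}\psi_1(s_j)\prod_{j\notin J}(1-\psi(s_j))\prod_{j\in J_0}t_j^{-\mu_j-1},\\
H(t_0,t_J;z)&=e(zt_0)\prod_{j\in J_0}t_j^{\mu_j+1}\sum_{\la\in l\N^J}\la^\mu e\big(zQ(\la)+z\la\cdot t_J\big).
\end{align*}
In the non-zero terms of (\ref{folded}) the point $s$ is bounded, $t_j\ge1/d$ for all $j$, and $t_j\ge\frac13$ for $j\in J\setminus J_0$. So there are $O(d^n)$ terms, and $U(s)=O(d^C)$ for a constant $C$.

For $j\in J_0$ the variable $\la_j$ does not occur in $Q(\la)$. It contributes to $H$ the factor
$$t_j^{\mu_j+1}\Big(\frac1{2\pi iz}\frac\partial{\partial t_j}\Big)^{\mu_j}\frac1{1-e(lzt_j)}.$$
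This factor is smooth for $t_j\ge0$. Its Taylor coefficients lie in $\C[z^{\pm1}]$ at $t_j=0$, and in $R[z]$ at positive integers. The sum over the other $\la_j$ converges with all its derivatives, since $Q(\la)\ge0$. Thus $H$ is smooth in the region
$$t_0\in\R,\qquad t_j\ge0\ \ (j\in J_0),\qquad t_j\ge\tfrac13\ \ (j\in J\setminus J_0).$$
At a point of this region with $t_0$ rational and $t_J$ integral, its Taylor coefficients are holomorphic functions of $z$ belonging to $T_{|J|}[z^{\pm1}]$.

\smallskip
{\it Step 3: localization.}
Let $\|\cdot\|$ be the distance to the nearest integer. Put $\delta=h^{1/4}$ and
$$\beta_j(s)=\psi(s_j/\delta)\,\psi(\|t_j\|/\delta),\qquad 1\le j\le n.$$
These functions are smooth when $\delta$ is small. Insert into (\ref{folded}) the identity
\begin{equation}\label{partition}
1=\sum_{j=1}^n\beta_j\prod_{i<j}(1-\beta_i)+\prod_{i=1}^n(1-\beta_i).
\end{equation}
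We claim that the $j$-th term of the sum contributes $O(d^{-M})$ for every $M$.

To see this, sum first along a progression $x+uce_j$, $u\in\Z$, where $e_j$ is the $j$-th basis vector. Since $l\mid c$ and $bc/d=a-1/d$, we have
$$E(x+uce_j)=E(x)e(\vartheta(u)),\qquad\vartheta(u)=-ut_j-\tfrac12u^2hA_{jj}.$$
Note that $-\vartheta'(u)$ is the value of $t_j$ at the point $s+uhe_j$. The sum along the progression has the form $E(x)\sum_uV(u)e(\vartheta(u))$, where $V$ is smooth and supported in an interval of length $O(1/h)$.

On the support of $V$ the $j$-th coordinate of $s+uhe_j$ is at least $\delta/3$. The same lower bound holds for every $t_i$ that depends on this coordinate, because the entries of $A$ are non-negative integers. Therefore
$$V^{(r)}\ll_r d^C(h/\delta)^r\qquad(r\ge0).$$
On this support $\vartheta'$ is bounded and $\|\vartheta'\|\ge\delta/3$, so $|\vartheta'-y|\gg\delta(1+|y|)$ for $y\in\Z$. Also $\vartheta''$ is a constant of size $O(h)$. By Poisson summation,
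$$\sum_uV(u)e(\vartheta(u))=\sum_{y\in\Z}\int V(u)e(\vartheta(u)-yu)\,du.$$
Each integration by parts gains a factor $h\delta^{-2}(1+|y|)^{-1}=h^{1/2}(1+|y|)^{-1}$. As $h\le d^{-\eps}$ and there are $O(d^n)$ progressions, the claim follows.

\smallskip
{\it Step 4: Taylor expansion.}
Consider a point $s$ that contributes to the last term of (\ref{partition}). For each $j$ we have $s_j<\delta$ or $\|t_j\|<\delta$, and for $j\in J$ the second inequality must hold. So there are a set $J'\supset J$ and bounded integers $y_j$ such that $s$ satisfies, with errors less than $\delta$, the linear system
$$s_j=0\quad(j\notin J'),\qquad (As)_j=y_j\quad(j\in J').$$
Only finitely many systems occur. Hence, for small $\delta$, the system is consistent and $s$ is within $O(\delta)$ of one of its solutions.

If $s^*$ and $s^*+v$ are two solutions, then $s^*$ and $v$ are supported on $J'$, while $Av$ vanishes on $J'$. So $Q(s^*+v)=Q(s^*)$. Thus $Q$ is constant on the solution set, and its value is rational. It follows that $(Q(s),t_J)$ is within $O(\delta)$ of one of finitely many fixed points of the kind considered at the end of Step 2.

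Replace $H$ by its Taylor polynomial of degree less than $r$ at that point. The total error in (\ref{folded}) is $O(d^{n+C}\delta^r)$, which is $O(d^{-\nu})$ for a suitable fixed $r$. The functions $E$, $U$ and $\beta_j$ do not depend on $z$. So what remains is a linear combination of finitely many fixed Taylor coefficients of $H$, and these lie in $T_{|J|}[z^{\pm1}]$.
\end{proof}

\subsection{Proof of (a)}
By Proposition \ref{reduce}, part (a) follows from the next statement, since $k\ge n/2$.

\begin{prop}\label{growth}
Let $G_1,\dots,G_l$ $(l\ge1)$ be basic series in $n$ variables, linearly independent over $\C$ modulo $T_{n-1}$, and let $k$ be the largest of their weights. Suppose that a polyhedral series $F=\sum r(m)q^m$ is congruent modulo $T_{n-1}$ to $\sum R_iG_i$, where the $R_i\in R$ are non-zero. Then for every $\eps>0$ and all large $X$,
$$\sum_{m\le X}|r(m)|^2\ge X^{k-\eps}.$$
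\end{prop}

\begin{proof}
Use Proposition \ref{reduce}, replace $q$ by a power of $q$, and clear denominators. We get
$$pF=\sum_ip_iG_i+\sum_jp'_jG'_j,$$
where $p,p_i,p'_j\in\C[q]$, the polynomials $p$ and $p_i$ are non-zero, and each $G'_j$ is either $1$ or a basic series in fewer than $n$ variables. We can assume that $F$ has integer exponents and that all the quadratic forms have integer coefficients.

Fix a small $\eps>0$. Apply (\ref{law1}) to the $G_i$ and (\ref{law2}) to the $G'_j$, with a common $L$. The functions $w_\ga$, $w'_\ga$ that arise are $O(d^C)$ on $\Omega$ for some $C$, because all the other terms in these formulas are. For a polynomial $p$ in $q$, the function $p^\ga$ is bounded on $\Omega$ and differs by $O(d^{-2r})$ from a polynomial in $z$ of degree less than $r$. Taking $2r\ge C$, we obtain
\begin{equation}\label{expansion}
p^\ga F^\ga=\sum_ip_i(e(b/d))\,g_{i,\ga}G_i+w_\ga+o(d^k)\quad\text{on }\Omega,
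\end{equation}
where $w_\ga$ lies in a fixed finite-dimensional space $W\subset T_{n-1}[z^{\pm1}]$.

By (\ref{periodic}) the $G_i$ are linearly independent in $L^2(\Omega)/W$. Suppose that $G_1$ has weight $k$, and choose a closed interval $I\subset(0,1)$ on which $p_1(e(x))$ does not vanish. Then (\ref{expansion}) gives
\begin{equation}\label{large}
\iint_\Omega|F^\ga|^2\gg d^{2k}
\end{equation}
whenever $\ga\in\Gamma(L)$, $0<c\le d^{1-\eps}$, $b/d\in I$ and $d$ is large.

Let $Y$ be large. There are $\gg Y^{2-2\eps}$ coprime pairs $(a,c)\equiv(1,0)\pmod L$ with $0<c\le Y^{1-\eps}$ and $a/c$ in the middle third of $I$. For each pair choose $d\in[Y,2Y]$ with $ad\equiv1\pmod{Lc}$, and put $b=(ad-1)/c$. Then (\ref{large}) applies to the resulting matrix.

The fraction $b/d$ determines $c$ modulo $d$, hence it determines $(a,c)$. So our fractions are distinct, and they are at least $1/4Y^2$ apart. Consequently the squares $b/d+d^{-2}\Omega$ have bounded overlap. They lie in the rectangle $[0,1]+i[1/4Y^2,\,2/Y^2]$. Integrating $|F|^2$ over this rectangle and using Parseval's identity, we get
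$$Y^{2-2\eps}\cdot Y^{2k-4}\ll Y^{-2}\sum_m|r(m)|^2e^{-\pi m/Y^2}.$$
Take $Y^2=X^{1-\eps}$. The terms with $m>X$ contribute $O(1)$ to the last sum. Hence $\sum_{m\le X}|r(m)|^2\gg X^{(1-\eps)(k-\eps)}$, which suffices since $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of (b)}
Let $\sigma_0(m)$ be the number of divisors of $m$ and $\omega(m)$ the number of its prime factors. The next lemma says that the coefficients of a binary series are nearly predictable at integers with many split prime factors.

\begin{lem}\label{binary}
Let $\sum r(m)q^m$ be a linear combination of basic series of weight $1$ in two variables.

{\rm (i)} There is an integer $D\ge1$ such that $r(m)=0$ unless $Dm\in\Z_{>0}$, and $r(m)\ll\sigma_0(Dm)$.

{\rm (ii)} There are a constant $\kappa$ and a finite Galois extension $K_0/\Q$ with metabelian group having the following property. Let $K_1\supset K_0$ be a finite Galois extension of $\Q$, let $N\ge1$, and let $M_y$ be the product of the primes $p\le y$, $p\nmid N$, that split completely in $K_1$. Then
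$$r(m)=(\kappa+o(1))\,2^{\omega(m)}\qquad(y\to\infty),$$
uniformly in the squarefree multiples $m$ of $M_y$ whose prime factors all split completely in $K_0$.
\end{lem}

\begin{proof}
A compositum of metabelian extensions is metabelian, so it is enough to treat one series (\ref{basic}) with $P=1$. Identify $\Q^2$ with an algebra $K$, which is a quadratic field or $\Q\oplus\Q$, so that $Q=\Nm/D$ for a positive integer $D$ and $\Z^2$ lies in the maximal order $\mathcal O$. Since $Q>0$ on the open quadrant $\Sigma$, we can also arrange that $\Sigma$ lies in the identity component $K^+$ of $(K\otimes\R)^*$. If $K$ is a real field, the edges of $\Sigma$ are rational and hence not isotropic. So in all cases an ideal of $\mathcal O$ has $O(1)$ generators in $\Sigma$. This gives (i).

Extend $f$ by zero to $\mathcal O$, and let $L$ be a period of this function divisible by $4D$. If $K$ is a field, let $K_0$ be its narrow ray class field modulo $L$. Otherwise let $K_0=\Q(e(1/L))$. A prime $p$ that splits completely in $K_0$ does not divide $L$, and $p=\pi_p\overline\pi_p$ with $\pi_p\in\mathcal O\cap K^+$ and $\pi_p\equiv1\pmod L$.

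Let $m$ be as in (ii). An element $x\in\mathcal O\cap K^+$ of norm $Dm$ is uniquely the product of an element $x_0$ of norm $D$ and of one factor $\pi_p$ or $\overline\pi_p$ for each $p\mid m$. Moreover $f(x)=f(x_0)$. Write the group $K^+/\R_{>0}$ additively and let $\theta_p$ be the class of $\pi_p$ in it. The class of $\overline\pi_p$ is $-\theta_p$, so
\begin{equation}\label{signs}
r(m)=\sum_{\pm}\varphi\Big(\sum_{p\mid m}\pm\theta_p\Big).
\end{equation}
Here the outer sum is over all choices of signs, and $\varphi(\theta)$ is the sum of $f(x_0)$ over those $x_0\in\mathcal O\cap K^+$ of norm $D$ which $\theta$ moves into $\Sigma$.

If $K=\Q\oplus\Q$, then $K^+/\R_{>0}=\R$ and we can take $\theta_p=\log p$. The function $\varphi$ is bounded and is constant near $+\infty$ and near $-\infty$. By the Littlewood--Offord inequality of Erd\H os \cite{Er}, the proportion of the sums $\sum\pm\log p$ lying in a fixed bounded interval is $O(\omega(m)^{-1/2})$. By symmetry, (ii) holds with $\kappa=\frac12(\varphi(+\infty)+\varphi(-\infty))$.

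If $K$ is a field, then $\varphi$ is a step function on the circle $\mathbb T=K^+/\R_{>0}\mathcal U$, where $\mathcal U$ is the group of units in $K^+$ congruent to $1$ modulo $L$. The mean of a non-trivial character $\chi$ of $\mathbb T$ over the points in (\ref{signs}) is $\prod_{p\mid m}\operatorname{Re}\chi(\theta_p)$.

By class field theory, the norm to $K$ of an ideal of $K_1$ prime to $L$ has a generator in $K^+$ congruent to $1$ modulo $L$. Evaluating $\chi$ on this generator gives a Hecke character of $K_1$ of infinite order. By Hecke's theorem \cite{H1}, its values on primes of degree one are equidistributed on the unit circle. Hence $|\operatorname{Re}\chi(\theta_p)|\le\frac12$ for infinitely many $p$ that split completely in $K_1$, and the product tends to $0$ as $y\to\infty$. By Weyl's criterion, (ii) holds with $\kappa$ equal to the mean of $\varphi$.
\end{proof}

Now let $\rho$ have dimension $d$. Put $a(m)=a_\rho(m)$ if $(m,N)=1$ and $a(m)=0$ otherwise, and suppose that $F=\sum a(m)q^m$ is polyhedral. Since $|a(m)|\le\sigma_0(m)^d$, we have $\sum_{m\le X}|a(m)|^2\ll X^{1+\eps}$. Propositions \ref{reduce} and \ref{growth} then give an identity
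$$pF=\sum_ip_iG_i+F'.$$
Here $p\ne0$ and the $p_i$ are Laurent polynomials in a root of $q$, the $G_i$ (if there are any) are basic series of weight $1$ in two variables, and $F'$ is a combination of $1$ and of basic series in one variable with Laurent polynomial coefficients. So $F'$ has $O(\sqrt X)$ non-zero terms with exponent at most $X$.

Dividing by a monomial, we can assume that $p$ has constant term $1$. Compare coefficients and use Lemma \ref{binary}(i). For all large integers $m$, with $O(\sqrt X)$ exceptions up to $X$, we get
\begin{equation}\label{shifts}
a(m)=r(m)+O\Big(\sum_{j\in J}\sigma_0(Dm-j)^d\Big).
\end{equation}
Here $D\geq1$ is an integer, $J$ is a finite set of non-zero integers, and $\sum r(m)q^m$ is the combination of the $G_i$ given by the constant terms of the $p_i$. Apply Lemma \ref{binary}(ii) to $r$, taking for $K_1$ the compositum of $K_0$ and the field cut out by $\rho$.

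Let $t$ be either $1$ or a fixed prime $t\nmid N$ that is unramified in $K_1$ and splits completely in $K_0$ but not in $K_1$. Put $M=tM_y$. We look for a prime $\ell\in(M^2,2M^2]$ such that the error in (\ref{shifts}) is small for $m=M\ell$.

By Shiu's theorem \cite{Sh}, the mean of $\sigma_0^d$ over the integers up to $x$ in a reduced class to a modulus at most $x^{1/2}$ is bounded by a fixed power of $\log x$. After removing the bounded factor $\gcd(DM,j)$, this gives
$$\sum_{M^2<\ell\le2M^2}\sigma_0(DM\ell-j)^d\ll M^2(\log M)^C\qquad(j\in J),$$
where $\ell$ runs over all integers. By Chebotarev's theorem, $\gg M^2/\log M$ of these $\ell$ are primes that split completely in $K_1$. Only $O(M^{3/2})$ of them make $M\ell$ exceptional. So we can choose such a prime $\ell$ with
$$a(M\ell)=r(M\ell)+O\big((\log M)^{C+1}\big).$$

Put $s=\omega(M_y)+1$. Then $s\gg y/\log y$ and $\log M\ll y$, so the last error is $o(2^s)$. Since $a$ is multiplicative and equals $d$ at the primes dividing $M_y\ell$, we conclude that
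$$a(t)\,d^{\,s}=(\kappa+o(1))\,2^{\omega(t)+s}\qquad(y\to\infty).$$
Taking $t=1$ gives $d\le2$, and $\kappa=1$ if $d=2$. In the latter case we get $a(t)=2$ for every prime $t$ as above, so the Frobenius at $t$ acts trivially in $\rho$. By Chebotarev's theorem, $\rho$ is trivial on $\Gal(K_1/K_0)$. Thus its image is metabelian. Irreducible representations of finite metabelian groups are monomial, so $\rho$ is a sum of two characters or is induced from a quadratic field.

Conversely, a character gives a series with periodic coefficients, and a sum of two characters gives $\sum_{u,v>0}\chi_1(u)\chi_2(v)q^{uv}$. An induced representation gives $\sum\chi(\mathfrak a)q^{\Nm\mathfrak a}$ for a ray class character $\chi$ of a quadratic field $K$. The ideals in a narrow ray class correspond to the points of a lattice coset in $K^+$, taken modulo a group of units. This group is finite if $K$ is imaginary. If $K$ is real, it has a sector with rational edges as a fundamental domain, as in \cite{P}. So all these series are polyhedral, and they remain so when we impose $(m,N)=1$.
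\qed

\subsection{Proof of (c)}
The Eisenstein series of weight $1$ for $\Gamma(N)$ have the form $c_0+\sum_{u,v>0}f(u,v)q^{uv/N}$ with periodic $f$, so they are polyhedral. Khuri-Makdisi \cite[Theorems 3.12 and 5.1]{K}, extending work of Borisov and Gunnells \cite{BG}, proved that for $N\ge3$ the ring they generate contains all modular forms for $\Gamma(N)$ of weight at least $2$. Forms of weight $0$ are constant, and the two kinds of binary theta series are polyhedral as in the preceding paragraph. This proves the ``if'' part.

Now let $F=\sum r(m)q^m$ be a polyhedral series which is modular of weight $1$. After replacing $q$ by a power, it is modular for some $\Gamma_1(N)$. By the theory of newforms and the Deligne--Serre theorem \cite{DS},
$$r(m)=\sum_i\sum_{t\mid(N,m)}c_{it}\,a_{\rho_i}(m/t)\qquad(m\ge1).$$
Here the $\rho_i$ are pairwise non-isomorphic odd two-dimensional representations, and for each $i$ some $c_{it}$ is non-zero. The reducible $\rho_i$ correspond to Eisenstein series. Those induced from imaginary and from real quadratic fields correspond to combinations of definite and of Hecke's indefinite theta series, respectively. So it suffices to show that each $\rho_i$, say $\rho_1$, is of one of these types.

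Let $t$ be minimal with $c_{1t}\ne0$. The series $\sum_{(m,N)=1}r(tm)q^m$, taken over $m\ge1$, is polyhedral. Its coefficients are $\sum_ic_ia_{\rho_i}(m)$ with constants $c_i$, and $c_1=c_{1t}\ne0$. For $i\ne1$ choose distinct primes $p_i\nmid N$ with $a_{\rho_i}(p_i)\ne a_{\rho_1}(p_i)$. The operation
$$\sum u(m)q^m\longmapsto\sum_{p_i\nmid m}\big(u(p_im)-a_{\rho_i}(p_i)u(m)\big)q^m$$
preserves polyhedral series. It removes the term with $\rho_i$ and multiplies the coefficient of $a_{\rho_1}$ by a non-zero number. Applying all these operations, we find that $\sum_{(m,N')=1}a_{\rho_1}(m)q^m$ is polyhedral for $N'=N\prod p_i$. Now (b) applies.
\qed

\section{Remarks and examples}

\subsection{Linear relations}
In \cite{P} the question is raised of describing the linear relations among binary series. Our method does not list the relations, but it restricts their form in any number of variables.

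\begin{prop}
Let $G_1,\dots,G_l$ be basic series in $n$ variables. The $R$-linear relations among them modulo $T_{n-1}$ are spanned by relations that have constant coefficients and involve only series of one weight.
\end{prop}

\begin{proof}
Proposition \ref{growth} with $F=0$ shows that a subfamily which is independent over $\C$ modulo $T_{n-1}$ is also independent over $R$. So the relations with constant coefficients span all relations.

Let $\sum c_iG_i\in T_{n-1}$ be such a relation, let $k_i$ be the weight of $G_i$, and let $k$ be the largest weight that occurs. We can assume that the quadratic forms are integral. If $L$ is divisible by $8\det A$ for each of them, the classical evaluation of quadratic Gauss sums gives $g_{i,\ga}=\left(\frac bd\right)^nd^{k_i}$. Clear denominators by a polynomial $p$ and argue as for (\ref{expansion}), keeping $e(b/d)$ away from the zeros of $p$. Dividing by $d^k$ and letting $d\to\infty$, we see that $\sum_{k_i=k}c_iG_i$ lies in the finite-dimensional space $W$. By (\ref{periodic}) it lies in $T_{n-1}$. Subtract it and repeat.
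\end{proof}

\subsection{Scope of the theorem}
Part (b) also rules out approximate formulas. Suppose that a polyhedral series with integer exponents has coefficients $a_\rho(m)+O((\log m)^C)$. The extra error affects neither the mean square bound nor the estimate $o(2^s)$ in the proof, so $\rho$ is again of one of the three listed types.

On the other hand, the proof uses the size of all the coefficients. We do not know whether the conclusion of (b) holds when the coefficients are prescribed only at primes. The exponent $n/2$ in (a) corresponds to square-root cancellation among about $m^{n/2-1}$ lattice points. It is attained for $n=1$ by $\sum q^{x^2}$ and for $n=2$ by $\eta^2$. We have not proved that it is attained in every rank.

\subsection{Examples}

\noindent
1. The series $\sum_{x\in\Z^4}q^{x\cdot x}$ is written with four variables. By Jacobi's formula it equals $1+8\sum_{u,v>0,\,4\nmid u}uq^{uv}$, so its rank is at most $2$. Part (a) says that small coefficients always force such a reduction. For instance, take two rational polyhedral cones in $\R^3$ and count in each the integer points with $x\cdot x=m$. If the two counts differ by $O(m^{1/4-\eps})$, then the generating series of the difference belongs to $T_2$.

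\noindent
2. For $p\ne23$ the number of roots of $x^3-x-1$ modulo $p$ is $1$ plus the coefficient of $q^p$ in
$$\tfrac12\sum_{x,y\in\Z}\big(q^{x^2+xy+6y^2}-q^{2x^2+xy+3y^2}\big).$$
For $x^4-x-1$ a similar role is played by an octahedral form of level $283$ (see \cite{Se2}). By (c), that form has no such expansion, however many variables, inequalities and congruences are allowed. The same holds for all tetrahedral, octahedral and icosahedral forms. Their products with Eisenstein series of weight $1$ are polyhedral, so each of them is nevertheless a quotient of two polyhedral series.

\noindent
3. Part (b) makes no assumption on parity or automorphy. Even dihedral representations give polyhedral series, of which the series $\sigma(q)$ of Andrews, Dyson and Hickerson \cite{ADH} is the best known instance. Even icosahedral representations do not.

\noindent
4. Applying (b) to permutation representations, we see that the series $\sum_{\mathfrak a}q^{\Nm\mathfrak a}$, taken over the non-zero ideals of the ring of integers of a number field, is polyhedral exactly when the field has degree at most $2$. Likewise $\sum_{x,y,z>0}q^{xyz}$ is not polyhedral.

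\end{document}
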